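\documentclass[aps,pre]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Rank Estimation from Sublinearly Many Entries:\\ Detectability on a Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimating the rank of a partially observed matrix is a basic step in matrix completion. For an $n\times m$ matrix of rank $r$, with $m$ proportional to $n$, the best known guarantees for spectral methods require of order $r\sqrt{nm}$ random entries. We show that a vanishing fraction of this number is enough. We propose a non-parametric algorithm called BiRNaM (for Bipartite Reweighting to Normal Moments), which reweights the rows and columns so that their fourth moments become Gaussian, and then reads the spectrum from small trees of revealed entries. We prove that it finds the rank and estimates all singular values from $n^{1-\delta}$ entries, where $\delta>0$ depends only on $r$. This holds for every matrix whose factors have bounded moments and satisfy a generic non-degeneracy condition. Conversely, no $\delta>0$ works for all ranks, so the information-theoretic transition for this class is at $n^{1-o(1)}$ entries. When the factors have independent, identically distributed centered entries of unknown law, we show that the transition is at $\sqrt n$ entries.
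\end{abstract}

\maketitle

\section{Introduction}

Matrix completion asks what can be learned about a low rank matrix from a few entries at random positions. Most work aims at recovering the missing entries \cite{CR,KMO}. Saade, Krzakala and Zdeborov\'a \cite{SKZ} put forward a more basic problem, {\it detectability}: how many entries does it take to estimate the rank $r$? Their non-parametric algorithm, MaCBetH, counts the negative eigenvalues of a Bethe Hessian. Using the cavity method, they found that for Gaussian factors it succeeds from $C(r)\,r\sqrt{nm}$ entries, with $C(r)\to1$ at large rank. They left open the location of the information-theoretic transition. The rigorous results obtained since then have thresholds of the same order \cite{BCN,SM}.

\medskip
Our first question is whether a linear number of entries is needed at all. It may seem that it must be. With $o(n)$ entries almost all rows are empty, and the revealed entries form a forest. Any nonzero numbers placed on the edges of a forest can be completed into a matrix of rank one. Our second question is where the true transition lies, for estimators that are not told the law of the factors.

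\medskip
We give an algorithm, BiRNaM, that finds the rank and estimates all singular values from $n^{1-\delta}$ entries, for any $\delta$ below an explicit constant of order $r^{-5}$ (Theorem~\ref{thm:main}). The matrix may be deterministic, and $\delta$ does not depend on its condition number. The hypotheses hold in particular when the rows of the factors are drawn from any densities with sixteen finite moments. We then prove that, in the same class, no estimator works with $\delta>1/\lfloor r/4\rfloor$ (Theorem~\ref{thm:lower}). Hence $n^{1-o(1)}$ entries are necessary and sufficient to detect all ranks. In the Gaussian setting of \cite{SKZ}, BiRNaM needs only $n^{3/4+\eta}$ entries, for any $\eta>0$ and any $r$. For factors with iid centered entries of unknown law the transition is exactly at order $\sqrt n$ (Theorem~\ref{thm:iid}). These results concern detection. We do not improve the reconstruction error, which is the other task considered in \cite{SKZ}.

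\medskip
Sec.~\ref{sec:def} sets up the problem and discusses earlier work. Sec.~\ref{sec:algo} gives the algorithm and derives it from a Gaussian computation. Sec.~\ref{sec:analysis} proves its guarantee and the lower bounds. Sec.~\ref{sec:random} treats the random matrix setting.

\section{Problem definition and relation to other works}
\label{sec:def}

Let $M=XY^{T}$, where $X\in\R^{n\times r}$ and $Y\in\R^{m\times r}$ have rows $x_i$ and $y_j$. Each entry is revealed independently with a known probability $p=\epsilon/\sqrt{nm}$. The set $E$ of revealed positions has mean size $\epsilon\sqrt{nm}$, and we view it as a bipartite graph on the rows and columns. We let $n\to\infty$ with $r$ fixed and $m/n\to\alpha\in(0,\infty)$. The parameter $\epsilon$ may tend to zero.

Brackets $\av{\cdot}$ denote the average over rows or over columns. Vectors indexed by rows or columns are multiplied entrywise, and carry the inner product $\av{ff'}$ and the norm $\|f\|=\av{f^2}^{1/2}$. The Euclidean norm of a vector in $\R^r$, of a tensor or of a list of coefficients is written $|\cdot|$. Let $\Sigma_X=\av{xx^T}$ and $\Sigma_Y=\av{yy^T}$, and let $\sigma_1\ge\dots\ge\sigma_r$ be the leading singular values of $M/\sqrt{nm}$. The $\sigma_l^2$ are the eigenvalues of $\Sigma_X\Sigma_Y$, and we set
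\begin{equation}
t_s=\sum_{l=1}^r\sigma_l^{2s}=\tr(\Sigma_X\Sigma_Y)^s,\qquad s\ge1 .
\end{equation}

For $L\ge1$, we call $M$ {\it $L$-regular of rank $r$} if it has a factorization such that
\begin{align}
&\av{|x|^{16}}\le L, &&\av{|y|^{16}}\le L, \label{eq:mom}\\
&\av{(F\cdot x^{\otimes4})^2}\ge |F|^2/L, &&\av{(F\cdot y^{\otimes4})^2}\ge |F|^2/L \label{eq:nondeg}
\end{align}
for every symmetric tensor $F$ of order four on $\R^r$. Such tensors form a space of dimension
\begin{equation}
d=\binom{r+3}{4}.
\end{equation}
Condition (\ref{eq:mom}) is an averaged form of incoherence. Condition (\ref{eq:nondeg}) says that the rows do not crowd around the zero set of a quartic form. It is a robust way of asking that the entrywise fourth power of $M$ have rank $d$, the largest possible value.

We call a law on $\R^r$ {\it admissible} if it has a finite sixteenth moment and no nonzero quartic form vanishes on its support. The second requirement holds for every law with a density, for the uniform law on a sphere, and for independent coordinates that each take at least five values. Suppose the $x_i$ and the $y_j$ are drawn independently from two admissible laws. By the law of large numbers there is an $L$ such that $M$ is $L$-regular with probability tending to one.

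The closest rigorous work is that of Bordenave, Coste and Nadakuditi \cite{BCN}, extended by Stephan and Massouli\'e \cite{SM}. For incoherent matrices, they show that asymmetric or non-backtracking matrices estimate all singular values above a threshold of Kesten--Stigum type, and give information on the singular vectors. In the square case this guarantee covers $\sigma_r$ only if $\epsilon\sigma_r^2>\sum_l\sigma_l^2$, which forces $\epsilon>r$. The first question asked in \cite{BCN} is for which $\epsilon$ a given singular value can be estimated consistently. For regular matrices our answer is every $\epsilon>0$. The count of negative eigenvalues of the Bethe Hessian has been proved correct for block models \cite{SZ,DM}, again at bounded degree and above the Kesten--Stigum threshold. Khetan and Oh \cite{KO} estimate the Schatten $k$-norm from $O(nr^{1-2/k})$ entries by counting closed walks. Far fewer entries suffice to test the rank when their positions can be chosen \cite{BLWZ}, but this is a different model.

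Since we work on a forest, we can only use tree statistics. These are a classical tool for block models and graphons \cite{BCL,SR}. Those methods identify eigenvalues whose eigenvectors are not orthogonal to the constant vector, a condition that fails for centered factors. In general, tree counts see no more than color refinement does, and they do not determine the spectrum \cite{DGR}. The new step here is to show that under (\ref{eq:nondeg}) they do, provided the edges carry the second and fourth powers of the entries.

Several ingredients are borrowed. Choosing weights to match given moments is known as calibration in survey sampling \cite{DS}. The stability of our tree functions under a second order operation is reminiscent of the Laplacian algebras of \cite{MR}. Passing from power sums to a spectrum goes back to Prony, and is used in \cite{KV,KO}. Our lower bound adapts the moment matching used for support size estimation \cite{WY}.

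\section{Algorithm and motivation}
\label{sec:algo}

\subsection{The BiRNaM algorithm}

Consider a tree $\tau$ with $k$ edges, with $k_1$ row vertices and $k_2$ column vertices. Each edge $e$ joins the two kinds of vertex and carries an exponent $q_e\in\{2,4\}$. The {\it load} of $\tau$ is the largest sum of exponents at a vertex. The density of $\tau$ and its estimate are
\begin{equation}
\rho(\tau)=\frac{1}{n^{k_1}m^{k_2}}\sum_{\phi}\prod_e M_{\phi(e)}^{q_e},\qquad
\hat\rho(\tau)=\frac{1}{p^{k}n^{k_1}m^{k_2}}\sum_{\phi\ \rm injective}\ \prod_e M_{\phi(e)}^{q_e}\,{\bf 1}\{\phi(e)\in E\},
\label{eq:rho}
\end{equation}
where $\phi$ sends row vertices to rows and column vertices to columns.

For $q\in\{2,4\}$, define the operator $T_q:\R^m\to\R^n$ and its adjoint by
\begin{equation}
(T_qf)_i=\frac1m\sum_jM_{ij}^qf_j,\qquad (T_q^*f)_j=\frac1n\sum_iM_{ij}^qf_i .
\end{equation}
Let $h=T_2{\bf 1}$ and $g=T_2^*{\bf 1}$, so that $h_i=x_i^T\Sigma_Yx_i$ and $g_j=y_j^T\Sigma_Xy_j$. Set $u_0={\bf 1}$, $v_0={\bf 1}$ and, for $l\ge1$,
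\begin{equation}
u_l=T_4(T_4^*T_4)^{l-1}g^2,\qquad v_l=T_4^*(T_4T_4^*)^{l-1}h^2 .
\end{equation}
Coefficients $c,c'\in\R^{D+1}$ define row weights $w=\sum_{l=0}^Dc_lu_l$ and column weights $w'=\sum_{l=0}^Dc'_lv_l$, which may be negative. Their residuals are
\begin{equation}
R(c)=\|T_4^*w-3g^2\|^2,\qquad R'(c')=\|T_4w'-3h^2\|^2 .
\label{eq:R}
\end{equation}
The reweighted path sums $a_s$ are defined by
\begin{equation}
a_s=\av{f_s},\qquad f_1=h,\qquad
f_{s+1}=\begin{cases}T_2^*(wf_s)&s\text{ odd},\\ T_2(w'f_s)&s\text{ even}.\end{cases}
\label{eq:path}
\end{equation}

After expansion, $R$, $R'$ and $a_s$ are linear combinations of densities of trees of load at most $8$. Their coefficients are polynomials in $c,c'$. Since $u_l$ and $v_l$ correspond to rooted trees with $2l+1$ edges for $l\ge1$, the trees in $R$ and $R'$ have at most $4D+4$ edges. Those in $a_s$ have at most $s+(s-1)(2D+1)$ edges, and only $s$ edges if $D=0$. We write $\hat R$, $\hat R'$ and $\hat a_s$ for the same expressions with $\hat\rho$ in place of $\rho$. The weights themselves are never computed, only their coefficients.

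If $\epsilon>1$, we first keep each revealed entry with probability $1/\epsilon$, so that from now on $\epsilon\le1$. Let $b=\log n$.

\bigskip
\textbf{Algorithm (BiRNaM)}
\begin{enumerate}
\item Find the smallest $D\ge0$ for which there are $c,c'\in\R^{D+1}$ with $|c|,|c'|\le b$ and $\hat R(c),\hat R'(c')\le b^{-8}$. Fix such a pair.
\item With $\hat a_0=1$, define $\hat t_1,\hat t_2,\dots$, as they are needed, by the triangular system
\begin{equation}
\hat a_s=\sum_{j=1}^s2^{j-1}\,\hat a_{s-j}\,\hat t_j .
\label{eq:tri}
\end{equation}
\item Find the smallest $K\ge1$ for which there is a polynomial $P(z)=\sum_{j=0}^KP_jz^j$ with $P_0=1$, $|P|\le b$ and
\begin{equation}
\hat S(P)\equiv\sum_{i,j=0}^KP_iP_j\,\hat t_{i+j+1}\le 1/b .
\end{equation}
\item Output the integer $\hat r$ nearest to $-\sum_{j=1}^KP_j\hat t_j$.
\item Use Newton's identities to form the monic polynomial of degree $\hat r$ whose roots have power sums $\hat t_1,\dots,\hat t_{\hat r}$. Output the square roots of the moduli of these roots, in decreasing order, as $\hat\sigma_1,\dots,\hat\sigma_{\hat r}$.
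\end{enumerate}
The algorithm gives up if $D$, $K$ or $\hat r$ exceeds $b$, or if $\hat r<1$. Each search minimizes a quadratic function over a ball. Neither $r$ nor $L$ is an input.

\begin{theorem}\label{thm:main}
Let $k_r=4r(d+1)+1$, and fix $L\ge1$ and $0<\delta<1/k_r$. Suppose that $\epsilon\ge n^{-\delta}$. Then, uniformly over $L$-regular matrices of rank $r$, BiRNaM outputs $\hat r=r$ with probability tending to one, and $\max_l|\hat\sigma_l-\sigma_l|\to0$ in probability.
\end{theorem}

We shall also see that, with probability tending to one, the searches have bounded dimension and use a bounded list of trees. These trees can be counted in expected time $O(\epsilon n)$, which is linear in the number of revealed entries.

\subsection{Motivation from a Gaussian model}

The power sum $t_s$ is a sum over closed walks of length $2s$, and a forest has no cycles. For Gaussian rows, however, Wick's formula turns a path of squared entries into closed walks. The fourth moment tensor of a centered Gaussian vector with covariance $\Sigma$ is
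\begin{equation}
W(\Sigma)_{ijkl}=\Sigma_{ij}\Sigma_{kl}+\Sigma_{ik}\Sigma_{jl}+\Sigma_{il}\Sigma_{jk}.
\end{equation}
The path sums (\ref{eq:path}) depend on the weights only through the fourth moments $\av{w\,x^{\otimes4}}$ and $\av{w'y^{\otimes4}}$. It is therefore enough to make these two tensors Gaussian.

\begin{lemma}\label{lem:wick}
Each $a_s$ is a polynomial, depending only on $r$ and $s$, in the entries of $\Sigma_X$, $\Sigma_Y$, $F=\av{w\,x^{\otimes4}}$ and $F'=\av{w'y^{\otimes4}}$. Let $a_s^{\rm G}$ be its value at $F=W(\Sigma_X)$ and $F'=W(\Sigma_Y)$, and let $a_0^{\rm G}=1$. Then
\begin{equation}
a_s^{\rm G}=\sum_{j=1}^s2^{j-1}\,a^{\rm G}_{s-j}\,t_j .
\label{eq:wick}
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix $A$, let $F[A]$ be the contraction of two indices of $F$ with $A$. If $f_i=x_i^TAx_i$, then
\[
(T_2^*(wf))_j=\av{w\,(x^TAx)(x\cdot y_j)^2}=y_j^TF[A]\,y_j ,
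\]
and likewise with rows and columns exchanged. So $f_s$ is a quadratic form with some matrix $A_s$. Here $A_1=\Sigma_Y$, and $A_{s+1}$ equals $F[A_s]$ for odd $s$ and $F'[A_s]$ for even $s$. Write $\Sigma_s=\Sigma_Y$ for odd $s$ and $\Sigma_s=\Sigma_X$ for even $s$. Then $a_s=\tr(A_s\Sigma_{s+1})$, which proves the first claim.

We have $W(\Sigma)[A]=\tr(A\Sigma)\,\Sigma+2\Sigma A\Sigma$. In the Gaussian case the recursion thus reads
\[
A_{s+1}=a_s^{\rm G}\,\Sigma_{s+1}+2\,\Sigma_{s+1}A_s\Sigma_{s+1}.
\]
By induction, $A_s=\sum_{j=1}^s2^{j-1}a^{\rm G}_{s-j}\,(\Sigma_s\Sigma_{s+1})^{j-1}\Sigma_s$. Multiplying by $\Sigma_{s+1}$ and taking the trace gives (\ref{eq:wick}).
\end{proof}

It remains to find such weights without knowing the factors. Contracting the equation $\av{w\,x^{\otimes4}}=W(\Sigma_X)$ with $y_j^{\otimes4}$ gives $T_4^*w=3g^2$. This linear equation involves only entries of $M$, and its squared residual $R$ involves only trees. Condition (\ref{eq:nondeg}) ensures that it has a solution and that the contraction loses nothing. This explains steps 1 and 2.

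Step 3 looks for a polynomial that equals $1$ at the origin and nearly vanishes at every $\sigma_l^2$. Step 4 then evaluates $\sum_l(1-P(\sigma_l^2))$, which counts the singular values with multiplicity.

\section{Analysis of performance in detection}
\label{sec:analysis}

We first control the tree densities, then the weights and the spectrum, and finally prove the lower bounds. Constants $C$ may change from line to line. They depend only on $r$, $L$, $\alpha$ and the size of the trees involved.

\subsection{Estimation of the tree densities}

\begin{lemma}\label{lem:tree}
Let $\tau$ have $k\ge1$ edges and load at most $\Delta$. Suppose that $\av{|x|^{2\Delta}}\le L$, $\av{|y|^{2\Delta}}\le L$ and $\epsilon\le1$. Then
\begin{equation}
\E\big(\hat\rho(\tau)-\rho(\tau)\big)^2\le\frac{C}{n\epsilon^k},
\end{equation}
and $\hat\rho(\tau)$ can be computed from the list of revealed entries in expected time $O(\epsilon n)$.
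\end{lemma}

\begin{proof}
Give row $i$ the mass $\omega_i=(1+|x_i|)^\Delta$, and define the mass of a column in the same way. The averages of $\omega$ and $\omega^2$ are at most $C$. Since $|M_{ij}|\le|x_i||y_j|$, the term of a map $\phi$ in $\rho(\tau)$ is at most the product of the masses of the images of the $k+1$ vertices.

The mean of $\hat\rho(\tau)$ is the part of $\rho(\tau)$ that comes from injective maps. The maps that identify two given vertices contribute at most $Cn^{-1}$, because one sum over $\omega^2$ replaces two sums over $\omega$. The bias is therefore at most $C/n$.

The variance is a sum over pairs of injective maps. Two images with no common edge give independent terms. If they have $j\ge1$ common edges, these edges form a forest, so the images have $j'\ge j+1$ common vertices. The covariance of the two indicators is then at most $p^{2k-j}$. Group the pairs according to which vertices of the two copies coincide. There are boundedly many groups. Each mass appears at most twice in a term, so a group contributes at most
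\[
C\,p^{-2k}n^{-2(k+1)}\cdot p^{2k-j}n^{2(k+1)-j'}\le\frac{C}{n(np)^{j}}\le\frac{C}{n\epsilon^k}.
\]

To compute $\hat\rho(\tau)$, list the copies of $\tau$ in $E$ by adding one edge at a time. The expected number of copies of a subtree with $j\ge1$ edges is at most $Cn\epsilon^j\le Cn\epsilon$.
\end{proof}

\subsection{Computation of the spectrum}

\begin{lemma}\label{lem:weights}
Let $M$ be $L$-regular of rank $r$.
\begin{enumerate}
\item[(i)] We have $L^{-5}\le\sigma_l^2\le L$ for $1\le l\le r$. In particular the rank of $M$ is indeed $r$.
\item[(ii)] For $D=d$, there are $c,c'$ with $|c|,|c'|\le C$ and $R(c)=R'(c')=0$.
\item[(iii)] For any $D$, if $R(c),R'(c')\le\eta^2\le1$, then $|a_s-a_s^{\rm G}|\le C\eta$ for $s\le2r+1$. The constant does not depend on $D$, $c$ or $c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi$ be a unit vector and $z_i=\xi\cdot x_i$. Taking $F=\xi^{\otimes4}$ in (\ref{eq:nondeg}) and using H\"older's inequality,
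\[
L^{-1}\le\av{z^8}\le\av{z^2}^{4/7}\av{z^{16}}^{3/7}\le\av{z^2}^{4/7}L^{3/7}.
\]
Hence the eigenvalues of $\Sigma_X$ are at least $L^{-5/2}$. They are at most $L^{1/8}$ by (\ref{eq:mom}). The same holds for $\Sigma_Y$, and (i) follows.

(ii) Define $\Phi_Xf=\av{f\,x^{\otimes4}}$, a map from $\R^n$ to symmetric tensors. Its adjoint is $(\Phi_X^*F)_i=F\cdot x_i^{\otimes4}$. Define $\Phi_Y$ in the same way. By (\ref{eq:mom}) and (\ref{eq:nondeg}), the eigenvalues of $\Phi_X\Phi_X^*$ and of $\Phi_Y\Phi_Y^*$ lie in $[L^{-1},L]$. Since $M_{ij}^4=x_i^{\otimes4}\cdot y_j^{\otimes4}$, we have
\begin{equation}
T_4^*=\Phi_Y^*\Phi_X,\qquad 3g^2=\Phi_Y^*W(\Sigma_X).
\label{eq:factor}
\end{equation}
The range $V$ of $\Phi_Y^*$ has dimension $d$ and contains $g^2$. The operator $N=T_4^*T_4=\Phi_Y^*(\Phi_X\Phi_X^*)\Phi_Y$ preserves $V$, and its eigenvalues on $V$ lie in $[L^{-2},L^2]$. Its characteristic polynomial on $V$ thus has bounded coefficients, and a constant term bounded away from zero. By the Cayley--Hamilton theorem,
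\[
\sum_{l=1}^d\gamma_lN^{l}=I\quad\text{on }V,\qquad\text{with }|\gamma_l|\le C .
\]
As $T_4^*u_l=N^lg^2$, the choice $c_0=0$, $c_l=3\gamma_l$ gives $T_4^*w=3g^2$. The columns are treated in the same way.

(iii) By (\ref{eq:factor}) and (\ref{eq:nondeg}),
\begin{equation}
R(c)=\big\|\Phi_Y^*\big(\Phi_Xw-W(\Sigma_X)\big)\big\|^2\ge L^{-1}\,|\Phi_Xw-W(\Sigma_X)|^2 .
\label{eq:resid}
\end{equation}
So the tensors $F=\Phi_Xw$ and $F'=\Phi_Yw'$ are within $\sqrt L\,\eta$ of their Gaussian values. All arguments of the polynomial in Lemma~\ref{lem:wick} then lie in a bounded set, on which it is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As long as $D\le d$ and $s\le2r+1$, the trees in $R$, $R'$ and $a_s$ have at most
\[
\max\{4d+4,\ 2r+1+2r(2d+1)\}=k_r
\]
edges. Let $\gamma=(1-\delta k_r)/4>0$. By Lemma~\ref{lem:tree} and Chebyshev's inequality, with probability $1-O(n^{-2\gamma})$ all these trees satisfy $|\hat\rho-\rho|\le n^{-\gamma}$. We work on this event and take $n$ large. The rest of the argument is deterministic, so it does not matter that $c$, $c'$ and $P$ depend on the data.

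For all $D\le d$, $|c|,|c'|\le b$ and $s\le2r+1$, we have
\begin{equation}
|\hat R(c)-R(c)|+|\hat R'(c')-R'(c')|+|\hat a_s-a_s|\le Cb^{2r}n^{-\gamma}\le b^{-8}.
\end{equation}
The coefficients of Lemma~\ref{lem:weights}(ii) therefore pass the test of step 1, which stops with $D\le d$. The chosen pair has $R,R'\le2b^{-8}$. By Lemma~\ref{lem:weights}(iii), $|\hat a_s-a_s^{\rm G}|\le Cb^{-4}$. The systems (\ref{eq:tri}) and (\ref{eq:wick}) express $\hat t_s$ and $t_s$ as the same polynomial in $\hat a_1,\dots,\hat a_s$ and in $a_1^{\rm G},\dots,a_s^{\rm G}$, respectively. The latter are bounded, so
\begin{equation}
|\hat t_s-t_s|\le Cb^{-4},\qquad s\le2r+1 .
\label{eq:that}
\end{equation}

Now let
\[
S(P)=\sum_{i,j}P_iP_jt_{i+j+1}=\sum_l\sigma_l^2P(\sigma_l^2)^2 .
\]
By (\ref{eq:that}), $|\hat S(P)-S(P)|\le Cb^{-2}$ whenever $K\le r$ and $|P|\le b$. The polynomial $\prod_l(1-z/\sigma_l^2)$ has $S=0$, and its coefficients are bounded by Lemma~\ref{lem:weights}(i). It passes the test of step 3, which therefore stops with $K\le r$. The chosen polynomial has $S(P)\le2/b$. Using Lemma~\ref{lem:weights}(i) again, $|P(\sigma_l^2)|\le Cb^{-1/2}$ for every $l$. Hence
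\begin{equation}
-\sum_{j=1}^KP_j\hat t_j=\sum_{l=1}^r\big(1-P(\sigma_l^2)\big)+O(b^{-3})=r+O(b^{-1/2}),
\end{equation}
and $\hat r=r$.

Finally, by (\ref{eq:that}), the coefficients of the polynomial in step 5 are within $Cb^{-4}$ of those of $\prod_l(z-\sigma_l^2)$. The roots of a monic polynomial depend uniformly continuously on its coefficients on bounded sets. This gives $\max_l|\hat\sigma_l-\sigma_l|\to0$.
\end{proof}

\subsection{Analysis of the transition}

All our lower bounds rest on one observation. Suppose that two models give the same conditional law to the revealed values whenever $E$ belongs to a family of graphs of probability $\beta$. Then the two laws of the observations are at total variation distance at most $1-\beta$. The two error probabilities of any test between them add up to at least $\beta$.

\begin{theorem}\label{thm:lower}
Let $r'>r\ge8$ and $\ell=\lfloor r/4\rfloor$. There are admissible laws $\mu$ on $\R^r$ and $\mu'$ on $\R^{r'}$ with the following property. Draw all rows of $X$ and $Y$ independently from $\mu$ in one model, and from $\mu'$ in the other. Then the laws of the observations are at total variation distance at most $Cn\epsilon^{\ell}$. In particular, if $\epsilon=o(n^{-1/\ell})$, no test distinguishes rank $r$ from rank $r'$ asymptotically better than a random guess.
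\end{theorem}

\begin{proof}
Let $\theta$ be a probability vector with positive entries, and let $e_1,e_2,\dots$ be the coordinate vectors of the space in which $\theta$ lies. Let $\mu_\theta$ be the law of
\begin{equation}
\zeta_1e_{l_1}+\zeta_2e_{l_2}+\zeta_3e_{l_3}+\zeta_4e_{l_4},
\end{equation}
where the $\zeta_a$ are standard Gaussians, the indices $l_a$ have law $\theta$, and all are independent. This law has all moments. Its support contains every coordinate subspace of dimension four. A quartic monomial involves at most four variables, so a quartic form that vanishes on all these subspaces is zero. Thus $\mu_\theta$ is admissible.

Condition on $E$, and consider a connected component with at most $\ell$ vertices. It involves at most $4\ell\le r$ indices. Its entries are functions of the Gaussians and of the pattern of equalities among the indices. For any partition of the indices, the probability that they are constant on each block $B$ is $\prod_B\sum_l\theta_l^{|B|}$. By inclusion--exclusion, the law of the pattern depends on $\theta$ only through the power sums $\sum_l\theta_l^a$ with $a\le r$.

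We now match these power sums. Start from $\theta\in\R^r$ with distinct positive entries, and let
\begin{equation}
Q(z)=z\prod_{l=1}^r(z-\theta_l)-(-1)^r\eta .
\end{equation}
At $\eta=0$ the roots $0,\theta_1,\dots,\theta_r$ are simple, so they stay real and distinct for small $\eta>0$. The root at $0$ moves to $\eta/\prod_l\theta_l+O(\eta^2)>0$. Hence $Q$ has $r+1$ distinct positive roots. Only the constant coefficient has changed, so by Newton's identities their power sums of orders $1,\dots,r$ are those of $\theta$. In particular they form a probability vector. Repeating this step gives a positive probability vector $\theta'\in\R^{r'}$ with the same power sums up to order $r$.

Take $\mu=\mu_\theta$ and $\mu'=\mu_{\theta'}$. Given $E$, distinct components are independent. The two models therefore agree unless some component has more than $\ell$ vertices. In that case $E$ contains a tree with $\ell$ edges, and the expected number of such trees is at most $Cn^{\ell+1}p^\ell\le Cn\epsilon^\ell$.
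\end{proof}

\begin{corollary}
Fix a sequence $\epsilon=\epsilon_n$. There is an estimator of the rank that is consistent for every $r$ and every pair of admissible laws if and only if $\epsilon\ge n^{-o(1)}$.
\end{corollary}

\begin{proof}
If $\epsilon\ge n^{-o(1)}$, apply Theorem~\ref{thm:main} conditionally on $X$ and $Y$. Otherwise, $\epsilon\le n^{-\delta}$ along a subsequence for some $\delta>0$. Apply Theorem~\ref{thm:lower} with $\lfloor r/4\rfloor>1/\delta$.
\end{proof}

Incoherence alone would not be enough, so some condition such as (\ref{eq:nondeg}) is needed.

\begin{proposition}
Draw the $x_i$ uniformly from $\{\pm e_1,\dots,\pm e_r\}$ and the $y_j$ uniformly from $\{\pm1\}^r$, all independently. If $\epsilon\le\epsilon_0<1$, no test distinguishes two given values of $r$ with error tending to zero.
\end{proposition}

\begin{proof}
All entries are $\pm1$, and all row and column vectors have symmetric laws. The entry on an edge that leads to a leaf is thus a uniform sign, independent of the vectors at all other vertices. Removing leaves one by one shows that on a forest the entries are independent uniform signs, whatever the value of $r$.

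There are at most $(nm)^j$ possible cycles of length $2j$. Harris' inequality \cite{Harris} states that decreasing events in a product space are positively correlated. For large $n$, it shows that $E$ is a forest with probability at least
\[
\prod_{j\ge2}(1-p^{2j})^{(nm)^j}\ge\exp\Big(-2\sum_{j\ge2}\epsilon_0^{2j}\Big)>0 .
\qedhere
\]
\end{proof}

\section{The random matrix setting}
\label{sec:random}

The exponent $1/k_r$ covers the worst case. BiRNaM stops at the first weights and the first polynomial that work, and for the model analyzed in \cite{SKZ} this happens at once.

\begin{corollary}
Let $X$ and $Y$ have iid standard Gaussian entries, and let $\epsilon\ge n^{-\delta}$ with $\delta<1/4$. For every fixed $r$, BiRNaM outputs $\hat r=r$ with probability tending to one.
\end{corollary}

\begin{proof}
The empirical moments of orders two and four are within $O(n^{-1/2})$, in probability, of their Gaussian values. By the equality in (\ref{eq:resid}), the constant weights $w={\bf 1}$ and $w'={\bf 1}$ have residuals at most $n^{-1/2}$ with probability tending to one. The same holds for $S(1-z)$, since $\sigma_l^2=1+O(n^{-1/2})$ in probability. The proof of Theorem~\ref{thm:main} now applies with these candidates. It shows that the searches stop at $D=0$ and $K=1$. Steps 1--4 then use only trees with at most four edges, so $k_r$ can be replaced by $4$.
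\end{proof}

If the factors were {\it known} to be standard Gaussian, the problem would be trivial, since the entries have kurtosis $3+6/r$. A natural intermediate class consists of factors with iid entries whose law is unknown. It includes random signs, which are not admissible for $r\ge2$. For this class we can locate the transition exactly.

\begin{theorem}\label{thm:iid}
Let $X$ and $Y$ be independent, each with iid entries of mean zero, positive variance and finite eighth moment. The two laws are unknown and may differ. There is an estimator of the rank that is consistent over this class if and only if $n\epsilon^2\to\infty$, that is, if and only if the mean number of revealed entries is much larger than $\sqrt n$.
\end{theorem}

\begin{proof}
Consider the four tree densities
\[
\rho_1=\av{h},\qquad \rho_2=\av{T_4{\bf 1}},\qquad \rho_3=\av{h^2},\qquad \rho_4=\av{g^2}.
\]
Their trees have at most two edges and load at most four. The densities are polynomials in the empirical moments of $X$ and $Y$, so they converge to their population values. If $n\epsilon^2\to\infty$, Lemma~\ref{lem:tree} shows that the estimates $\hat\rho_i$ have the same limits in probability.

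The ratios below do not depend on the scale of the factors, so we may assume unit variances. Let $\kappa$ and $\kappa'$ be the fourth moments of the two laws. The population values are
\[
\rho_1=r,\qquad \rho_2=r\kappa\kappa'+3r(r-1),\qquad \rho_3=r\kappa+r(r-1),\qquad \rho_4=r\kappa'+r(r-1).
\]
It follows that
\begin{equation}
A\equiv\frac{\rho_3}{\rho_1^2}-1=\frac{\kappa-1}{r},\qquad
B\equiv\frac{\rho_4}{\rho_1^2}-1=\frac{\kappa'-1}{r},\qquad
G\equiv\frac{\rho_2}{\rho_1^2}-3-A-B=rAB-\frac2r .
\end{equation}
Thus $G^2+8AB=(rAB+2/r)^2$. Since $A,B\ge0$, we obtain
\begin{equation}
r=\frac{4}{\sqrt{G^2+8AB}-G}.
\end{equation}
The right side is continuous at the population values. Inserting the $\hat\rho_i$ and rounding gives a consistent estimator.

Conversely, let $X$ be standard Gaussian. Let the entries of $Y$ be symmetric, with squares that follow the Gamma law of shape $1/r$ and scale $1$. Then $|y_j|^2$ is a standard exponential variable. So $M_{ij}$ is a standard Gaussian times the square root of an independent exponential, for every $r$. If no two revealed entries share a row or a column, the revealed values are iid with this law and carry no information on $r$. By Harris' inequality, for $p^2\le1/2$ this event has probability at least
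\[
(1-p^2)^{nm(n+m)/2}\ge e^{-\epsilon^2(n+m)} .
\]
This stays bounded away from zero along any subsequence on which $n\epsilon^2$ is bounded.
\end{proof}

\section{Conclusion}

We have shown that the rank of a generic low rank matrix can be detected well below the spectral threshold. BiRNaM recovers the rank and the singular values from $n^{1-\delta}$ entries, although the revealed graph is a forest. The information-theoretic transition for detectability is at $n^{1-o(1)}$ entries over all admissible laws, and at $\sqrt n$ entries for centered iid factors. Our results are asymptotic and the constants are large. We have not tested the algorithm numerically, and spectral methods remain the tool for estimating the singular vectors.

Several questions remain open. The best exponent $\delta$ at rank $r$ lies between a constant times $r^{-5}$ and a constant times $r^{-1}$, and we do not know its order. We also do not know whether quartic forms can be replaced by quadratic ones in (\ref{eq:nondeg}), or whether the method extends to entries corrupted by noise of unknown law.

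\end{document}
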